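# An elementary proof of the Cutkosky–Sarkar theorem on the analytic spread of space curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Sarkar proved that the symbolic filtration of a height two prime in a three-dimensional regular local ring has analytic spread at most 2, and that the values 0, 1 and 2 all occur. We give a short algebraic proof. One computation treats all three values, using a polynomial basis, a first-order Taylor expansion and Nakayama's lemma. It also shows that all three values occur in every three-dimensional regular local ring containing $\mathbb Q$.

## 1. Introduction

Let $(R,\mathfrak m)$ be a regular local ring of dimension three. Let $\mathfrak p$ be a prime of height two, with symbolic powers $\mathfrak p^{(n)}=\mathfrak p^nR_{\mathfrak p}\cap R$. The *analytic spread* of the filtration $\{\mathfrak p^{(n)}\}$ is the Krull dimension of the possibly non-Noetherian ring
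$$F(\mathfrak p)=\bigoplus_{n\ge0}\mathfrak p^{(n)}/\mathfrak m\mathfrak p^{(n)}.$$
We reprove the main theorem of [CS].

**Theorem 1** (Cutkosky–Sarkar [CS, Theorem 1.11]). *For all such $R$ and $\mathfrak p$, we have $\dim F(\mathfrak p)\le 2$. Each of the values $0,1,2$ occurs.*

### Previous proofs

In [CS], the upper bound is deduced from a theorem on divisorial filtrations. Cutkosky [C] recently shortened that argument by cutting with an element that is a nonzerodivisor modulo every ideal of the filtration. Section 2 uses the same cut, and I claim no essential novelty there.

The difficult part is to realize the values 0 and 1. The only proof I know is that of [CS, §6], which has three stages.

1. For the value 0, it invokes Nagata's theorem [N] on a square number, at least 16, of generic points of $\mathbb P^2$. For the value 1, it uses Zariski's example [Z] of twelve generic points on an elliptic curve.
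2. On each blown-up surface, it applies the Nakai–Moishezon criterion, Kodaira vanishing and Castelnuovo–Mumford regularity.
3. It uses a construction of Roberts [R] to replace the resulting union of lines by a prime ideal with an isomorphic completion.

Nagata's theorem has other proofs; see [RS, §1.3] and the recent papers [A1, A2]. Substituting one of them changes only an input to the first stage. Goto, Nishida and Watanabe [GNW] found monomial space curves with non-Noetherian symbolic algebras, but that property alone does not determine the analytic spread.

### What is new

We replace all three stages by a direct proof of the following statement.

**Theorem 2.** *Let $k$ be a field of characteristic zero, and let $(a,b)$ be $(0,0)$, $(1,0)$ or $(1,1)$. Let $\mathfrak p\subset k[x,y,z]_{(x,y,z)}$ be the prime ideal of the curve*
$$x=t^{26},\qquad y=t^{30}+a\,t^{53}+b\,t^{74},\qquad z=t^{25}.$$
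*Then $F(\mathfrak p)$ modulo its nilradical is a polynomial ring over $k$ in $2-a-b$ variables.*

Taking $k=\mathbb C$ gives examples in the same ring as those of [CS]. Our curves are explicit and defined over $\mathbb Q$, which leads to a stronger existence statement.

**Corollary 3.** *In every three-dimensional regular local ring containing $\mathbb Q$, each of the values $0,1,2$ is attained by an analytically irreducible prime of height two.*

Here is the idea. For $a=b=0$, the curve is the complete intersection of $yz^4-x^5$ and $y^5-z^6$. In all three cases, the degree $5n$ part of an element of $\mathfrak p^{(n)}$ is a binary form in the initial forms of these two equations. Each of the two added terms in the parametrization forces one partial derivative of that binary form to vanish. Elements of order greater than $5n$ turn out to be nilpotent in $F(\mathfrak p)$. The device of raising an element to a power until it passes a bound on generator degrees also appears in [CS, Proposition 6.4].

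The proofs below use only textbook commutative algebra. Sections 2 and 3 together prove Theorem 1.

## 2. The upper bound

Here $R$ has arbitrary characteristic. Put $A=\bigoplus_n\mathfrak p^{(n)}T^n\subset R[T]$, so that $F(\mathfrak p)=A/\mathfrak mA$.

The dimension inequality [M, Theorem 15.5] gives $\dim C\le\dim R+\operatorname{trdeg}_RC$ for every domain $C\supset R$ that is finitely generated as an $R$-algebra. Given a finite strict chain of primes in $A$, choose one element from each successive difference. The chain stays strict on contraction to the $R$-algebra that these elements generate. Hence $\dim A\le4$.

Choose a member $z$ of a regular system of parameters with $z\notin\mathfrak p$. Then $\mathfrak p^{(n)}\cap zR=z\mathfrak p^{(n)}$ for all $n$, so
$$zA=A\cap zR[T].$$
Thus $zA$ is a nonzero prime of $A$, and it contracts to $zR\ne\mathfrak m$. Every chain of primes containing $\mathfrak mA$ can therefore be extended downward by the two primes $zA\supsetneq0$. This gives $\dim F(\mathfrak p)\le4-2=2$. ∎

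## 3. Proof of Theorem 2

Let $B=k[x,y,z]$ and $M=(x,y,z)$. Let $P\subset M$ be the kernel of the parametrization $B\to k[t]$, a prime of height two. Localization at $M$ commutes with symbolic powers and does not change modules killed by $M$. Hence
$$F:=F(\mathfrak p)=\bigoplus_{n\ge0}P^{(n)}/MP^{(n)}.$$

### 3.1. A change of variables

Put $X=x/z$, $Y=y/z$ and $S=k[X,Y,z]\supset B$. If $f\in B$ has homogeneous components $f_e$, its expansion in $S$ is
$$f=\sum_e z^e\,\bar f_e,\qquad \bar f_e:=f_e(X,Y,1),\qquad \deg\bar f_e\le e .$$
The parametrization extends to $S$ by $X\mapsto t$ and $Y\mapsto t^5+at^{28}+bt^{49}$. Its kernel is
$$Q=(z-X^{25},\ Y-X^5-aX^{28}-bX^{49}).$$
These two generators, together with $X$, are polynomial coordinates on $S$. So $Q^n$ is $Q$-primary for $n\ge1$. Since $z\notin Q$ and $B[1/z]=S[1/z]$, we have $B_P=S_Q$. Therefore
$$P^{(n)}=Q^n\cap B,\qquad\text{and}\qquad zg\in Q^n\ \Rightarrow\ g\in Q^n\quad(g\in S).\tag{1}$$

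In $k[X,Y]$, put
$$U=Y-X^5,\qquad V=Y^5,\qquad J=(U,V)=(Y-X^5,\ X^{25}).$$
Setting $z=0$ maps $Q$ onto $J$, and hence $Q^n$ onto $J^n$. Substituting the parametrization shows that
$$U-z\alpha\in Q,\qquad V-z\beta\in Q,\tag{2}$$
where $\alpha=aX^3+bX^{24}$ and $\beta=(1+aX^{23}+bX^{44})^5$. Modulo $J$ we have $X^5\equiv Y$ and $X^{25}\equiv0$, so
$$\alpha\equiv aX^3+bX^4Y^4,\qquad \beta\equiv1+5aX^3Y^4\pmod J.\tag{3}$$

### 3.2. A basis

Consider the polynomials
$$X^iY^jU^rV^s\qquad(0\le i,j\le4,\quad r,s\ge0).\tag{4}$$
Their top-degree forms are $\pm X^{i+5r}Y^{j+5s}$, and every monomial arises exactly once. So for every $e$, those of degree at most $e$ form a basis of the polynomials of degree at most $e$.

In particular, $k[X,Y]$ is free over the polynomial ring $k[U,V]$, with basis the $X^iY^j$ for $0\le i,j\le 4$. Thus $J^n$ is spanned by the elements (4) with $r+s\ge n$. For $n\geq 1$, we read off two facts.

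- **(A)** An element of $J^n$ of degree at most $5n$ equals $\Phi(U,V)$ for a binary form $\Phi$ of degree $n$. If the element is nonzero, its degree is exactly $5n$.
- **(B)** The quotient $k[X,Y]/J^n$ is spanned by polynomials of degree at most $8+5(n-1)=5n+3$.

### 3.3. Initial forms

Write $\Phi_U$ and $\Phi_V$ for the partial derivatives of $\Phi\in k[U,V]$.

**Lemma 4.** *Let $n\ge1$ and $f\in P^{(n)}$. Then $f\in M^{5n}$, and $\bar f_{5n}=\Phi(U,V)$ for a form $\Phi$ of degree $n$, possibly zero, that satisfies*
$$a\,\Phi_V=0,\qquad b\,\Phi_U=0.$$

*Proof.* We may assume $f\ne0$. Let $e$ be least with $f_e\ne0$. By (1), $f/z^e\in Q^n$, and setting $z=0$ gives $0\ne\bar f_e\in J^n$. By (A), we have $e\ge5n$ and $\bar f_{5n}=\Phi(U,V)$, where $\Phi=0$ if $e>5n$.

By (2), the element $\Phi(U-z\alpha,V-z\beta)$ lies in $Q^n$. Hence so does
$$f/z^{5n}-\Phi(U-z\alpha,V-z\beta)=z\big(\bar f_{5n+1}+\alpha\Phi_U+\beta\Phi_V\big)+z^2(\cdots).$$
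Divide by $z$ using (1), and then set $z=0$. This gives
$$\bar f_{5n+1}+\alpha\Phi_U+\beta\Phi_V\in J^n.$$
Since $\Phi_U,\Phi_V\in J^{n-1}$, we may substitute (3):
$$\big(\bar f_{5n+1}+aX^3\Phi_U+\Phi_V\big)\;+\;5aX^3Y^4\Phi_V\;+\;bX^4Y^4\Phi_U\ \in\ J^n.$$

Expand the three summands in the basis (4). The first involves only basis elements of degree at most $5n+1$. The second and third involve only basis elements with $r+s=n-1$, of degrees $5n+2$ and $5n+3$ respectively. No basis element is shared by two summands, and none with $r+s=n-1$ occurs in an element of $J^n$. So the second and third summands are both zero. ∎

### 3.4. Elements of higher order are nilpotent

**Lemma 5.** *If $n\ge1$ and $f\in P^{(n)}\cap M^{5n+1}$, then $f^5\in MP^{(5n)}$.*

*Proof.* The ring $S/Q^n$ is finite over $k[z]$. Indeed, the $n$th powers of the two generators of $Q$ give an integral equation for $X$ over $k[z]$ and one for $Y$ over $k[X]$. Hence
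$$N=S\Big/\Big(Q^n+\sum_{i+j\le5n+3}k[z]\,X^iY^j\Big)$$
is a finite $k[z]$-module. By (B), $N=zN$. By Nakayama's lemma, $N$ is killed by some $c\in k[z]$ with $c(0)=1$.

Let $g\in B$ be a form of degree $5n+4$. There are $c_{ij}\in k[z]$ with
$$c\,g(X,Y,1)-\sum_{i+j\le5n+3}c_{ij}X^iY^j\in Q^n.$$
Multiplying by $z^{5n+4}$ gives
$$c\,g-\sum_{i+j\le5n+3}c_{ij}\,z^{5n+4-i-j}x^iy^j\ \in\ Q^n\cap B=P^{(n)}.$$
The left side is congruent to $g$ modulo $zB$. Thus $M^{5n+4}\subset P^{(n)}+zB$. Since $P^{(n)}\cap zB=zP^{(n)}$, it follows that
$$P^{(n)}\cap M^{5n+5}\ \subset\ P^{(n)}\cap\big(MP^{(n)}+zB\big)=MP^{(n)}.$$
This holds for every $n\ge1$. Apply it with $5n$ in place of $n$ to $f^5\in P^{(5n)}\cap M^{25n+5}$. ∎

### 3.5. Conclusion

Grade $k[U,V]$ by giving $U$ and $V$ degree one. By Lemma 4, sending $f\in P^{(n)}$ to $\bar f_{5n}$ is multiplicative and kills $MP^{(n)}$. It therefore defines a homomorphism of graded $k$-algebras
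$$\theta:F\longrightarrow k[U,V].$$
By Lemma 5, every homogeneous element of $\ker\theta$ is nilpotent. Since the target is a domain, $\ker\theta$ is the nilradical of $F$. It remains to find the image.

- If $(a,b)=(0,0)$, then $P$ contains $yz^4-x^5$ and $y^5-z^6$, which map to $U$ and $V$. The image is $k[U,V]$.
- If $(a,b)=(1,0)$, Lemma 4 gives $\Phi_V=0$. As the characteristic is zero, the image lies in $k[U]$. The element $yz^4-x^5-x^3z^3\in P$ maps to $U$, so the image is $k[U]$.
- If $(a,b)=(1,1)$, Lemma 4 gives $\Phi_U=\Phi_V=0$. So $\Phi=0$ in every positive degree, and the image is $k$.

This proves Theorem 2, and with Section 2 it proves Theorem 1. ∎

## 4. Proof of Corollary 3

Let $R\supset\mathbb Q$ be a regular local ring with residue field $\kappa$ and regular system of parameters $x,y,z$. By Cohen's structure theorem, $\widehat R=\kappa[[x,y,z]]$. Take $k=\mathbb Q$ in Section 3, so that $B=\mathbb Q[x,y,z]\subset R$. Since $\widehat R$ is flat over $B$ and faithfully flat over $R$, the ring $R$ is flat over $B$.

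The ring $B/P\subset\mathbb Q[t]$ is finite over $\mathbb Q[z]$, and $M/P$ is its only prime containing $z=t^{25}$. Its $M$-adic and $z$-adic topologies therefore agree, and
$$\widehat R/P\widehat R=(B/P)\otimes_{\mathbb Q[z]}\kappa[[z]]\ \subset\ \mathbb Q[t]\otimes_{\mathbb Q[z]}\kappa[[z]]=\kappa[[t]].$$
So $\widehat R/P\widehat R$ is a one-dimensional domain. Hence $\mathfrak p=PR$ is an analytically irreducible prime of height two. By flatness, $\mathfrak p\cap B=P$.

For $n\geq 1$, the ideal $P^{(n)}R$ has radical $\mathfrak p$, so its only possible associated primes are $\mathfrak p$ and $\mathfrak m$. By flatness, $z$ is a nonzerodivisor modulo this ideal, which excludes $\mathfrak m$. The ideal also agrees with $\mathfrak p^n$ after localization at $\mathfrak p$. Thus $P^{(n)}R=\mathfrak p^{(n)}$.

Flatness now gives $F(\mathfrak p)=F\otimes_{\mathbb Q}\kappa$. The map $\theta\otimes\kappa$ has kernel generated by nilpotents, and its image is a polynomial ring over $\kappa$ in $2-a-b$ variables. Hence $\dim F(\mathfrak p)=2-a-b$. ∎

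## References

[A1] *On OpenAI's proof of the Nagata conjecture*, arXiv:2610.30050 (2026).

[A2] *Nagata's conjecture and multipoint Seshadri constants via Newton–Okounkov bodies*, arXiv:2612.12634 (2026).

[C] S. D. Cutkosky, *A general theorem on the analytic spread and associated primes of divisorial filtrations*, arXiv:2611.21873 (2026).

[CS] S. D. Cutkosky and P. Sarkar, *Analytic spread of filtrations and symbolic algebras*, J. London Math. Soc. 106 (2022); arXiv:2104.14463. Numbering follows the arXiv version.

[GNW] S. Goto, K. Nishida and K. Watanabe, *Non-Cohen–Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question*, Proc. Amer. Math. Soc. 120 (1994), 383–392.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[N] M. Nagata, *On the 14-th problem of Hilbert*, Amer. J. Math. 81 (1959), 766–772.

[R] P. C. Roberts, *A prime ideal in a polynomial ring whose symbolic blow-up is not Noetherian*, Proc. Amer. Math. Soc. 94 (1985), 589–592.

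[RS] J. Roé and P. Supino, *Nagata type statements*, arXiv:1707.00583.

[Z] O. Zariski, *The theorem of Riemann–Roch for high multiples of an effective divisor on an algebraic surface*, Ann. of Math. 76 (1962), 560–615.
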